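\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bG}{\bm G}
\newcommand{\bI}{\bm I}
\newcommand{\bJ}{\bm J}
\newcommand{\bd}{\bm d}
\newcommand{\bs}{\bm s}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bPi}{\bm \Pi}
\newcommand{\bSigma}{\bm \Sigma}
\newcommand{\bsigma}{\bm \sigma}
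\newcommand{\bxi}{\bm \xi}
\newcommand{\one}{\bm 1}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\aapprox}{\mathtt{approx}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the spectral threshold for general-purpose Ising free energy approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
    Kunisky (2023) proved that an efficient algorithm for the free energy of Ising models whose coupling matrix has spectral width at most $1 + \epsilon$, accurate to a small constant per spin, would solve a testing problem in the negatively-spiked Wishart model that is believed to be hard.
    We give a short and self-contained proof of this theorem.
    Its main step removes the threshold from the problem: replacing each spin by a Curie-Weiss block of constant size turns a model of any constant width into one of width $1 + \epsilon$, while preserving the free energy up to a known shift and a small error.
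    At large width, the Wishart problem is solved by a first moment bound.
    The argument uses no spherical models, no concentration on manifolds, and no PCP theorem, and a single Wishart model serves for every $\epsilon$.
\end{abstract}

\clearpage
\setcounter{page}{1}

\section{Introduction}

A coupling matrix $\bJ \in \RR^{n \times n}_{\sym}$ defines an Ising model on $\{\pm 1\}^n$, with Gibbs measure and partition function
\begin{equation}
    \mu_{\bJ}(\bx) := \frac{1}{Z(\bJ)} \exp\left(\frac{1}{2}\bx^{\top}\bJ\bx\right),
    \qquad
    Z(\bJ) := \sum_{\bx \in \{\pm 1\}^n} \exp\left(\frac{1}{2}\bx^{\top}\bJ\bx\right).
\end{equation}
We are interested in how the cost of estimating the \emph{free energy} $\log Z(\bJ)$ depends on the \emph{width} $\lambda_{\max}(\bJ) - \lambda_{\min}(\bJ)$.

\begin{definition}
    A randomized algorithm $\aapprox$ is a \emph{$(w, \delta)$-approximator} if it runs in polynomial time and, on any $\bJ \in \RR^{n \times n}_{\sym}$ of width at most $w$, its output $F$ satisfies $|\log Z(\bJ) - F| < \delta n$ with probability $1 - o(1)$.
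\end{definition}

For $w < 1$, Glauber dynamics mixes rapidly \cite{EKZ,AJKPV}, and simulated annealing then gives a $(w, \delta)$-approximator for every $\delta > 0$.
Kunisky \cite{Kunisky} gave evidence that no algorithm does this for any $w > 1$, by a reduction from the following testing problem.

\begin{definition}[Spiked Wishart model]
    Given $\beta > -1$ and $\gamma > 0$, put $N := \lceil n / \gamma \rceil$.
    The model $\mathsf{Wishart}(\beta, \gamma)$ consists, for each $n$, of two laws for $\by_1, \dots, \by_N \in \RR^n$:
    \begin{enumerate}
    \item The null law $\QQ$ makes the $\by_i$ independent with law $\sN(\bm 0, \bI_n)$.
    \item The planted law $\PP$ has a hidden uniformly random $\bx \in \{\pm 1\}^n$, given which the $\by_i$ are independent with law $\sN(\bm 0, \bI_n + \frac{\beta}{n}\bx\bx^{\top})$.
    \end{enumerate}
\end{definition}

\begin{conjecture}[\cite{BKW}; Conjecture~1.6 of \cite{Kunisky}]
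    \label{conj:wishart}
    Whenever $\beta > -1$ and $\beta^2 < \gamma$, no randomized polynomial time test tells $\PP$ from $\QQ$ in $\mathsf{Wishart}(\beta, \gamma)$ with error probability $o(1)$ under both laws.
\end{conjecture}

\subsection{Main Results}

We give a new proof of the main theorem of \cite{Kunisky}.

\begin{theorem}[Theorem~1.7 of \cite{Kunisky}]
    \label{thm:main}
    For every $\epsilon > 0$ there is a $\delta > 0$ such that, if a $(1 + \epsilon, \delta)$-approximator exists, then Conjecture~\ref{conj:wishart} is false.
\end{theorem}

\noindent
The corresponding statement for sampling, Corollary~1.8 of \cite{Kunisky}, is deduced there from this theorem by simulated annealing, and that deduction applies unchanged.

The proof shows slightly more.
In \cite{Kunisky} the parameters $(\beta, \gamma)$ are chosen after $\epsilon$, whereas we solve the one problem $\mathsf{Wishart}(-0.99, 1)$ for every $\epsilon$.
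The main step, Lemma~\ref{lem:blocks}, is a deterministic reduction from any constant width to width $1 + \epsilon$.
It also gives a quick derivation of the $\mathsf{NP}$-hardness theorem of \cite{GKK} (Remark~\ref{rem:np}).

\subsection{Related Work}

\paragraph{The original proof}
The reduction of \cite{Kunisky} runs the approximator on $1 + \epsilon$ times the projection to the orthogonal complement of the $\by_i$.
Under $\QQ$, the free energy is bounded through two results of Comets on spherical models and a concentration inequality on the Stiefel manifold.
Under $\PP$, it is bounded through a random matrix estimate from \cite{BKW} and a sum over overlaps.
The two bounds coincide at $\epsilon = 0$, and a further calculation separates them for $\epsilon > 0$.
We use a different reduction, which needs none of these steps because the free energies are compared at large width, where crude bounds suffice.
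In return, the original proof says something that ours does not: it identifies random projections as hard instances, and it gives a formula for $\delta$.

\paragraph{Worst-case hardness}
Galanis, Kalavasis, and Kandiros \cite{GKK} proved that approximation to within $\delta n$ is $\mathsf{NP}$-hard at every width above $1$.
The idea of using a low-temperature Curie-Weiss model as a two-state gadget for this problem is theirs, and builds on \cite{Sly,SS}.
They join gadgets by matchings between terminal vertices, prove that terminals are nearly independent given the phase of their gadget, and invoke the inapproximability of Max-Cut, which rests on the PCP theorem.

The closest construction to ours is that of Galanis, \v{S}tefankovi\v{c}, and Vigoda \cite{GSV}, who discard the terminals and join gadgets by complete bipartite graphs.
Our matrix \eqref{eq:J} is essentially theirs, with a general matrix in place of the adjacency matrix of a cubic graph.
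They study widths tending to $1$, using gadgets of polynomial size and an analysis of the dominant magnetization profile, and they rule out errors that are a small power of the dimension.
Theorem~\ref{thm:main} concerns errors linear in the dimension.
What we add is that, for gadgets of constant size, a single perturbation bound shows that this construction reproduces the free energy of \emph{any} model of bounded width.

\paragraph{Classical ingredients}
Representing one spin by a normalized sum of many Ising spins goes back to Griffiths and Simon \cite{Griffiths,SG}.
That the negatively-spiked model can be detected by searching the hypercube for a direction of small variance is known from \cite{PWBM}, and our last step is a positive-temperature form of that test.
Both lemmas of Section~\ref{sec:prelim} are textbook facts.

\section{Notation}

An event holds \emph{with high probability} if its probability tends to $1$ as $n \to \infty$.
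We write $\|\cdot\|$ for the Euclidean and operator norms, $\preceq$ for the positive semidefinite order, $\otimes$ for the Kronecker product, and $\chi^2_n$ for a sum of $n$ independent squared standard Gaussians.
The matrix $\bPi_k := \frac{1}{k}\one\one^{\top}$ is the orthogonal projection to the constant vectors in $\RR^k$.
The \emph{Curie-Weiss model} at inverse temperature $\eta$ is $\mu_{\eta\bPi_k}$, and the \emph{magnetization} of a configuration is the average of its entries.

\section{Preliminaries}
\label{sec:prelim}

We need two standard facts, whose proofs we include.
The first (see, e.g., Chapter~2 of \cite{FV}) is the source of the threshold $1$.

\begin{lemma}
    \label{lem:cw}
    For each $\eta > 1$ there is an $a \in (0, 1)$ such that the magnetization $m$ of a sample from $\mu_{\eta\bPi_k}$ satisfies $|m| \to a$ in probability as $k \to \infty$.
\end{lemma}
\begin{proof}
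    Let $H$ be the binary entropy in nats and $\phi(u) := H(\frac{1 + u}{2}) + \frac{\eta}{2}u^2$, an even continuous function on $[-1, 1]$.
    On $[0, 1)$, the derivative $\phi'(u) = \eta u - \tanh^{-1}(u)$ is strictly concave, starts at $0$ with slope $\eta - 1 > 0$, and tends to $-\infty$.
    It therefore changes sign exactly once, at some $a \in (0, 1)$, and $\pm a$ are the only maximizers of $\phi$.

    Since $\frac{1}{k + 1}e^{kH(j/k)} \leq \binom{k}{j} \leq e^{kH(j/k)}$, each of the $k + 1$ possible magnetizations $u$ contributes between $\frac{1}{k + 1}e^{k\phi(u)}$ and $e^{k\phi(u)}$ to $Z(\eta\bPi_k)$.
    Given $\rho > 0$, choose $\kappa > 0$ with $\phi(u) \leq \phi(a) - 2\kappa$ whenever $\big||u| - a\big| \geq \rho$.
    For large $k$ some possible $u$ has $\phi(u) \geq \phi(a) - \kappa$, so $\Pr[\,\big||m| - a\big| \geq \rho\,] \leq (k + 1)^2e^{-\kappa k} \to 0$.
\end{proof}

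The second is a crude bound on the norm of a Gaussian matrix (see, e.g., Section~4.4 of \cite{Vershynin}).

\begin{lemma}
    \label{lem:norm}
    If $\bG \in \RR^{n \times n}$ has independent $\sN(0, 1)$ entries, then $\|\bG\| \leq 6\sqrt{n}$ with high probability.
\end{lemma}
\begin{proof}
    By comparing volumes, the unit sphere has a $\frac{1}{4}$-net of at most $9^n$ points.
    With $\bu, \bv$ ranging over this net, $\|\bG\| \leq \max \bu^{\top}\bG\bv + \frac{1}{2}\|\bG\|$.
    Each $\bu^{\top}\bG\bv$ is a standard Gaussian, so the maximum exceeds $3\sqrt{n}$ with probability at most $81^ne^{-9n/2} \to 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The idea is as follows.
By Lemma~\ref{lem:cw}, a block of $k$ Curie-Weiss spins with $\eta > 1$ behaves like a single spin.
Two blocks interact through $k^2$ pairs, so couplings of order $1/k^2$ give an interaction of order $1$ between blocks, while moving the spectrum by only $O(1/k)$.
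We can thus build a model of large width out of blocks without exceeding width $\eta$.

\begin{lemma}
    \label{lem:blocks}
    Let $\eta > 1$ and $K, \tau > 0$.
    There are constants $k \in \NN$, $t > 0$, and $c \in \RR$ such that, for every $n$ and every $\bA \in \RR^{n \times n}_{\sym}$ with $\bm 0 \preceq \bA \preceq K\bI_n$, the $kn \times kn$ matrix
    \begin{equation}
        \label{eq:J}
        \bJ := (\eta\bI_n - t\bA) \otimes \bPi_k
    \end{equation}
    has width at most $\eta$ and satisfies $|\log Z(\bJ) - cn - \log Z(-\bA)| \leq \tau n$.
\end{lemma}
\begin{proof}
    Take $a$ from Lemma~\ref{lem:cw}, let $k \geq K/a^2$ be fixed later, and set $t := 1/(ka^2)$.
    Then $\bm 0 \preceq t\bA \preceq \bI_n$ and $\bPi_k$ is a projection, so the spectrum of $\bJ$ lies in $[0, \eta]$.

    Split $\bsigma \in \{\pm 1\}^{kn}$ into $n$ blocks of length $k$, with magnetizations $m_1, \dots, m_n$, and put $\xi_i := m_i / a$.
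    Then $\bsigma^{\top}\bJ\bsigma = \eta k\sum_i m_i^2 - \bxi^{\top}\bA\bxi$.
    The first term is the energy of $n$ separate Curie-Weiss models, so
    \begin{equation}
        \label{eq:identity}
        Z(\bJ) = Z(\eta\bPi_k)^n \cdot \EE\exp\left(-\frac{1}{2}\bxi^{\top}\bA\bxi\right),
    \end{equation}
    where the blocks are now drawn independently from $\mu_{\eta\bPi_k}$.
    This measure is symmetric, so we may realize $\xi_i = s_ir_i$, where $\bs$ is uniform on $\{\pm 1\}^n$ and, independently of $\bs$, the $r_i$ are independent copies of $r := |m|/a$.

    We compare $\bxi$ with $\bs$.
    Put $\bd := \bxi - \bs$ and $L := \frac{K^2}{2\tau} + \frac{K}{2}$.
    Expanding the quadratic form and using the inequality of arithmetic and geometric means,
    \begin{equation}
        \frac{1}{2}\left|\bxi^{\top}\bA\bxi - \bs^{\top}\bA\bs\right|
        \leq K\sqrt{n}\,\|\bd\| + \frac{K}{2}\|\bd\|^2
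        \leq \frac{\tau n}{2} + L\|\bd\|^2.
    \end{equation}
    Since $\|\bd\|^2 = \sum_i (r_i - 1)^2$ is independent of $\bs$ and has independent terms, it follows that
    \begin{equation}
        \label{eq:sandwich}
        \left(e^{-\tau/2}\,\EE e^{-L(r - 1)^2}\right)^n
        \leq \frac{\EE\exp(-\frac{1}{2}\bxi^{\top}\bA\bxi)}{\EE\exp(-\frac{1}{2}\bs^{\top}\bA\bs)}
        \leq \left(e^{\tau/2}\,\EE e^{L(r - 1)^2}\right)^n.
    \end{equation}
    Now $L$ does not depend on $k$, we always have $0 \leq r \leq 1/a$, and $r \to 1$ in probability as $k \to \infty$ by Lemma~\ref{lem:cw}.
    By bounded convergence, we may fix $k$, depending only on $\eta, K, \tau$, so that both of $\EE e^{\pm L(r - 1)^2}$ lie in $[e^{-\tau/2}, e^{\tau/2}]$.
    The ratio in \eqref{eq:sandwich} then lies in $[e^{-\tau n}, e^{\tau n}]$.
    Its denominator is $2^{-n}Z(-\bA)$, so \eqref{eq:identity} gives the claim with $c := \log(Z(\eta\bPi_k)/2)$.
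\end{proof}

With the constraint on the width out of the way, we may take $\bA$ to be simply a multiple of the sample covariance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We work in $\mathsf{Wishart}(-0.99, 1)$, which has $N = n$ and is covered by Conjecture~\ref{conj:wishart}.
    Let
    \begin{equation}
        \bA := \frac{15}{n}\sum_{i = 1}^n \by_i\by_i^{\top}.
    \end{equation}
    Under either law, the matrix with columns $\by_i$ can be written as $\bSigma^{1/2}\bG$ with $\bm 0 \preceq \bSigma \preceq \bI_n$ and $\bG$ as in Lemma~\ref{lem:norm}.
    Hence $\bm 0 \preceq \bA \preceq 540\,\bI_n$ with high probability.

    Under $\QQ$, for each $\bs \in \{\pm 1\}^n$ the variable $\bs^{\top}\bA\bs$ has the law of $15\chi^2_n$, so $\EE Z(-\bA) = 2^n(1 + 15)^{-n/2} = 2^{-n}$.
    As $\log 2 > 0.6$, Markov's inequality gives that, with high probability,
    \begin{equation}
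        \label{eq:null}
        \log Z(-\bA) \leq -0.6\,n.
    \end{equation}
    Under $\PP$, given $\bx$, the $\langle \by_i, \bx \rangle$ are independent centered Gaussians of variance $(1 + \beta)n = n/100$, so $\bx^{\top}\bA\bx$ has the law of $0.15\chi^2_n$.
    We keep only the term of $\bx$ in the partition function.
    By the law of large numbers, with high probability,
    \begin{equation}
        \label{eq:planted}
        \log Z(-\bA) \geq -\frac{1}{2}\bx^{\top}\bA\bx \geq -0.1\,n.
    \end{equation}

    Take $k, t, c$ from Lemma~\ref{lem:blocks} with $\eta = 1 + \epsilon$, $K = 540$, and $\tau = 0.1$, and set $\delta := 1/(10k)$.
    These constants depend only on $\epsilon$.
    Given a $(1 + \epsilon, \delta)$-approximator, our test runs it on the matrix $\bJ$ of \eqref{eq:J} and answers ``planted'' exactly when the output $F$ has $F - cn > -0.35\,n$.
    This takes polynomial time.\footnote{As in \cite{Kunisky}, algorithms receive real inputs. The margins in the proof leave room to replace the constants $\eta, t, c$ by nearby rationals, with $\eta \leq 1 + \epsilon$.}
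    Under either law, with high probability $\bJ$ has width at most $1 + \epsilon$ and
    \begin{equation}
        |F - cn - \log Z(-\bA)| < \delta kn + \tau n = 0.2\,n.
    \end{equation}
    By \eqref{eq:null} and \eqref{eq:planted}, with high probability $F - cn < -0.4\,n$ under $\QQ$ and $F - cn > -0.3\,n$ under $\PP$.
    The test therefore has error probability $o(1)$ under both laws, and Conjecture~\ref{conj:wishart} is false.
\end{proof}

\begin{remark}
    The choice $\gamma = 1$ is only a convenience.
    For any $\gamma \geq 1$, put $\lambda := 16^{\gamma}$, $\bA := \frac{\lambda}{n}\sum_{i = 1}^N\by_i\by_i^{\top}$, and $K := 36\lambda$.
    Then $\EE Z(-\bA) = 2^n(1 + \lambda)^{-N/2} \leq 2^{-n}$ under $\QQ$, which gives \eqref{eq:null}, while \eqref{eq:planted} holds as soon as $0 < 1 + \beta < 1/(5\lambda)$.
    The same test thus solves all of these problems, with $\delta$ depending on $\epsilon$ and $\gamma$.
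\end{remark}

\begin{remark}
    \label{rem:np}
    Lemma~\ref{lem:blocks} also recovers the $\mathsf{NP}$-hardness result of \cite{GKK}.
    Let $\bB$ be the adjacency matrix of a cubic graph on $n$ vertices, with maximum cut $M \geq 3n/4$, and for a constant $\lambda > 0$ let $\bA := \lambda(\bB + 3\bI_n)$.
    Then $\bm 0 \preceq \bA \preceq 6\lambda\bI_n$ and $-\frac{1}{2}\bs^{\top}\bA\bs = \lambda(2\,\cut(\bs) - 3n)$, so
    \begin{equation}
        0 \leq \log Z(-\bA) - \lambda(2M - 3n) \leq n\log 2.
    \end{equation}
    By the lemma with $\eta = 1 + \epsilon$, $K = 6\lambda$, and $\tau = 1$, a $(1 + \epsilon, 1/k)$-approximator determines $2\lambda M$ to within $3n$, and hence $M$ to relative error $2/\lambda$.
    For some constant relative error this task is $\mathsf{NP}$-hard \cite{AK}, so it suffices to take $\lambda$ large.
\end{remark}

\end{document}
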